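\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Linearizability of continuous $d$-webs, $d\geq 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a continuous $d$-web, $d\geq 3$, on a rectangle is linearizable
if and only if every finite set of its leaves can be straightened. For
$d\geq 4$ it is enough that the web be a uniform limit of linearizable webs.
For $d=3$ this is true for $C^1$ webs and false for Lipschitz webs, and we find
all exceptions. For smooth webs with $d\geq 4$, the local form of each condition
is equivalent to the vanishing of the invariants of Akivis, Goldberg and
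Lychagin. The criterion extends to webs of hypersurfaces in every dimension.
\end{abstract}

\section{Introduction}

A planar $d$-web is a system of $d$ pairwise transversal foliations by curves.
Blaschke (\cite{B}, \S 17 and \S 42) asked when a change of coordinates turns
all its leaves into straight lines. For smooth webs and $d\geq 4$, Akivis,
Goldberg and Lychagin \cite{AGL} proved that a smooth local linearization exists
exactly when two invariants of order four and $d-4$ invariants of order two
vanish. A criterion of another form is due to H\'enaut \cite{H}, and Pirio
\cite{Pi} extended the solution to $d$-webs of hypersurfaces in dimension
$m\leq d-2$. Differential criteria for $3$-webs were studied in \cite{GMS} and
\cite{GL}; see \cite{A} and \cite{M} for a comparison.

These criteria differentiate the web several times, and they concern smooth
changes of coordinates. The question itself makes sense for continuous webs and
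homeomorphisms, a setting in which parallelizable $3$-webs are characterized by
the classical hexagon condition \cite{BB}. In this paper we answer it in that
setting, for every $d\geq 3$: \emph{a continuous web is linearizable if and only
if each finite set of its leaves can be straightened by a homeomorphism}
(Theorems \ref{four} and \ref{three}).

We also determine the uniform limits of linearizable webs. For $d\geq 4$ they
are linearizable. For $d=3$ the only new germs are given by web functions
\[
G(\max (x,y))+H(\min (x,y)),
\]
and none of the new germs is of class $C^1$. Next we show that every topological
linearization of a smooth web is smooth. Hence the theorem of \cite{AGL} holds
in a stronger form: if one of its invariants is nonzero, then finitely many
leaves already cannot be straightened, and no uniformly close web is
linearizable, even by a homeomorphism (Theorem \ref{inv}). Theorem \ref{high}
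treats webs of hypersurfaces for all $d\geq m+1$. We obtain no bound for the
number of leaves to be tested.

The main difficulty is that maps straightening more and more leaves need not
converge, however they are normalized. We describe this degeneration by passing
to logarithms, as in tropical geometry, and find that it leaves room for only
three foliations.

Some earlier work concerns the topological setting. A linearization of a $4$-web
is projectively unique by Kasner \cite{K} and, for homeomorphisms, Prenowitz
\cite{Pr}. A homeomorphism between two smooth $3$-webs is smooth \cite{DJ}. We
borrow from that rigidity theory the idea of transporting regularity along
leaves; our target web, however, is not assumed smooth. In nomography, sequences
of functions $f(X(x)+Y(y))$ were studied in \cite{VK}, and examples of
non-nomographable functions were given in \cite{KVA}. Our use of cubics in Lemma
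\ref{unfold} follows Graf and Sauer \cite{GS} and its discrete form in
\cite{GT}.

\section{Basic Constructions}

\subsection{Continuous Webs and Arrangements}

Let $R\subset\mathbb{R}^2$ be an open rectangle. A \emph{continuous $d$-web} $W$
on $R$ is given by continuous functions $u_1=x$, $u_2=y$, $u_3,\dots,u_d$ such
that each map $(u_i,u_j)$, $i\neq j$, is injective. The \emph{leaves} are the
level sets. For $i\geq 3$ the function $u_i$ is strictly monotone in each
variable, so its leaves are monotone arcs. The web is of class $C^k$ if the
$u_i$ are $C^k$ and have pairwise independent differentials; smooth means
$C^\infty$. A $3$-web equivalent to $x,y,x+y$ is \emph{parallelizable}.

An \emph{embedding} is a continuous injective map. An embedding
$R\to\mathbb{R}^2$ \emph{straightens} a leaf if it maps the leaf into a line,
and is a \emph{linearization} if it straightens all leaves. An
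\emph{arrangement} is a finite set of leaves. It is \emph{stretchable} if one
embedding straightens all its members, and \emph{simple} if no three of them
have a common point.

We shall use invariance of domain and the following consequence of Brouwer's
degree theory.
\begin{itemize}
\item[(B)] If embeddings $\Psi_n$ of a planar domain into the plane converge
locally uniformly to an embedding $\Psi$, then on each compact subset of the
image of $\Psi$ the maps $\Psi_n^{-1}$ are eventually defined and converge
uniformly to $\Psi^{-1}$.
\end{itemize}

\begin{lemma}\label{convex}
Let an embedding $h$ straighten the leaves carrying the sides of a closed
rectangle $Q\subset R$. Then $h(Q)$ is a convex quadrilateral. If $h$ also
straightens a leaf $u_i=t$ meeting the interior of $Q$, then there is an affine
function $l$ such that $l\circ h$ and $u_i-t$ have the same sign on $Q$. In
particular, a linearization has convex image and maps each leaf onto a whole
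chord.
\end{lemma}

\begin{proof}
If a straightened leaf $u_i=t$ contains $p$, its image cuts a small disc about
$h(p)$ into two half-discs, on which $(u_i-t)\circ h^{-1}$ has opposite signs.
Thus the compact connected set $h(Q)$ is locally convex, hence convex. The part
of a straightened leaf inside $Q$ is mapped onto an open and closed subset of an
open chord, hence onto that chord. The two components of the complement carry
the two signs of $u_i-t$.
\end{proof}

\subsection{Approximating Sequences}

We call $W$ \emph{approximable} if there are linearizable webs
$W_n=(x,y,u_3^n,\dots,u_d^n)$ on rectangles $R_n$ exhausting $R$ such that
$u_i^n\to u_i$ locally uniformly.

\begin{proposition}\label{approx}
If all simple arrangements of $W$ are stretchable, then $W$ is approximable.
\end{proposition}

\begin{proof}
Fix $\varepsilon>0$ and closed rectangles $Q'\subset\operatorname{int}Q$,
$Q\subset R$. Divide each interval $u_i(Q)$ by points $t_0<\dots<t_N$ into parts
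shorter than $\varepsilon$. Choosing the inner division points one after
another, we can make their leaves and the sides of $Q$ a simple arrangement. Let
$h$ straighten it. By Lemma \ref{convex} there are affine functions $l_j$ having
on $h(Q)$ the sign of $u_i\circ h^{-1}-t_j$; for $j=0,N$ we take a supporting
line at the corresponding side or vertex. Put
\[
v_i=t_j+(t_{j+1}-t_j)\,\frac{l_j}{l_j-l_{j+1}}\circ h
\qquad\text{where } t_j\leq u_i\leq t_{j+1}.
\]
Then $v_i$ is continuous and $|v_i-u_i|<\varepsilon$. Moreover, $h$ maps each
level set of $v_i$ onto the whole intersection of $h(Q)$ with a line
$(1-s)l_j+sl_{j+1}=0$.

If $(v_i,v_k)$, $i\neq k$, takes the same value at two points of $Q'$, it is
therefore constant on an arc joining $Q'$ to $\partial Q$. For small
$\varepsilon$ this contradicts the injectivity of $(u_i,u_k)$ on the compact set
$Q$. So the $v_i$ define a web on $\operatorname{int}Q'$, linearized by $h$. By
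(B) we may take $(v_1,v_2)$ as coordinates on a slightly smaller rectangle. Now
let $Q'$ exhaust $R$ and $\varepsilon\to 0$.
\end{proof}

Given an approximating sequence, we fix linearizations $\Phi_n$ of $W_n$ and
shrink $R_n$ so that the convex domains $\Omega_n=\Phi_n(R_n)$ are bounded. In
statements involving $n$, leaves are those of $W_n$ and are identified with
their images in $\Omega_n$. By (B), in local arguments we may renumber the
foliations, taking any pair $(u_i^n,u_j^n)$ as coordinates for $W_n$.

\subsection{Comparison of First Integrals}

\begin{lemma}\label{compare}
Let $O\subset R$ be open and connected, and let $X_i^n$ be a monotone function
of $u_i^n$, $i=1,2,3$. Suppose that there are constants $C,c$ such that on each
compact subset of $O$, for large $n$ and $\{i,j,k\}=\{1,2,3\}$,
\[
|X_j^n(p)-X_j^n(q)|\leq C|X_i^n(p)-X_i^n(q)|+c
\quad\text{whenever } u_k^n(p)=u_k^n(q).
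\]
Let $\lambda_n>0$ be the oscillation of $X_3^n$ on a fixed closed disc in $O$,
and let $c/\lambda_n\to 0$. Then, after subtracting constants and passing to a
subsequence, $X_i^n/\lambda_n$ converges locally uniformly on $O$ to a
continuous strictly monotone function of $u_i$.
\end{lemma}

\begin{proof}
Write $(q,j)\prec(p,i)$ if there is $C'$ such that for each small neighborhood
$N$ of $p$ some neighborhood $N'$ of $q$ satisfies
\[
\osc_{N'}X_j^n\leq C'(\osc_N X_i^n+c)\quad\text{for large } n.
\]
This relation is transitive. It holds if $i=j$ and $u_i(p)=u_i(q)$. It also
holds if $p=q$ and $i\neq j$, because the values of $u_j^n$ near $p$ are taken
within $N$ on the $k$th leaf through $p$. Any two points of $O$ are joined by
finitely many horizontal and vertical segments, so the relation always holds.

By compactness, the oscillation of $X_i^n/\lambda_n$ is bounded above on each
compact set and away from zero on each open set. Helly's selection theorem gives
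finite strictly monotone limits $X_i$ on the intervals $u_i(O)$. The jump of
$X_j$ at $u_j(q)$ is at most $C'$ times the jump of $X_i$ at $u_i(p)$, and the
latter is zero for some $p$. So the limits are continuous, and the convergence
is locally uniform by monotonicity.
\end{proof}

\section{Limits of Linearizations}

We call an approximating sequence \emph{nondegenerate} if some subsequence of
$\Phi_n$, composed with suitable projective transformations, converges uniformly
to an embedding on some nonempty open set. Otherwise it is \emph{degenerate},
and then so are its subsequences.

\subsection{Nondegenerate Sequences}

\begin{proposition}\label{nondeg}
In the nondegenerate case this normalized subsequence converges locally
uniformly on all of $R$ to a linearization of $W$.
\end{proposition}

\begin{proof}
Regard the normalized $\Phi_n$ as maps to $\mathbb{RP}^2$. Let $V$ be a
component of the open set of points near which they converge uniformly to an
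embedding, and let $\Phi$ be the limit. For $t\in u_i(V)$ choose nearby points
$p\neq q$ of $V$ on the leaf $u_i=t$. If $t_n\to t$, the lines carrying the
leaves $u_i^n=t_n$ converge to the line $\ell_i(t)$ through $\Phi(p)$ and
$\Phi(q)$.

\emph{All the lines $\ell_i(t)$ are distinct.} Indeed, if
$\ell_j(t')=\ell_i(t)$, the lines of the leaves $u_j^n=t'$ contain points
tending to $\Phi(p)$ and $\Phi(q)$. By (B) and Lemma \ref{convex},
$u_j(p)=u_j(q)=t'$, whence $j=i$ and $t'=t$.

Let $\{i,j,k\}=\{1,2,3\}$, and let $V'\supset V$ be a component of the open set
$\{u_i\in u_i(V),\ u_j\in u_j(V)\}$. On $V'$ the maps $\Phi_n$ converge locally
uniformly to $\Phi=\ell_i(u_i)\cap\ell_j(u_j)$, and this limit maps each leaf
into a line. We claim that it is locally injective. First observe:
\begin{itemize}
\item[$(*)$] If $\Phi(w)=z$ and $z\in\ell_i(t)$ for all $t$ near $u_i(w)$, then
$\Phi=z$ near $w$. The same holds with $j$ in place of $i$.
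\end{itemize}
In fact, the $k$th leaf through $w$ is mapped into a line through $z$, which
coincides with at most one $\ell_i(t)$. Hence $\Phi=z$ on this leaf near $w$.
Thus $z\in\ell_j(t')$ for all $t'$ near $u_j(w)$, and $(*)$ follows.

Suppose that $\Phi(p)=\Phi(q)=z$ with, say, $u_i(p)\neq u_i(q)$, where $p,q$ lie
in a small closed $(u_i,u_j)$-rectangle mapped into an affine chart. The point
$q'$ with coordinates $(u_i(q),u_j(p))$ is also mapped to $z$. So is the whole
arc $pq'$, since $\Phi_n$ maps it onto a segment. By $(*)$ the interior of
$\Phi^{-1}(z)$ is nonempty. By $(*)$ and continuity, it contains every arc in
$V'$ of an $i$th or $j$th leaf that meets it. Then $\Phi$ is constant on $V'$,
which is absurd. The claim follows, and so $V'=V$.

Consequently, at a point of $R\cap\partial V$, the value of $u_i$ is an endpoint
of the interval $u_i(V)$ for at least two indices $i\leq 3$. There are finitely
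many such points, so $R\setminus V$ is finite. Then $u_i(V)=u_i(R)$, there are
no such points, and $V=R$. By (B), $\Phi$ is injective and omits any limit of
lines omitted by the $\Phi_n$. Thus it takes values in an affine chart.
\end{proof}

\subsection{Normalized Charts and Hilbert Length}

An affine chart of $\mathbb{RP}^2$ containing $\Omega_n$ is \emph{normalized at
$p$} if $\Phi_n(p)=0$, the first three leaves through $0$ meet at angles of
$60^\circ$, and $\Omega_n$ contains the open unit disc and lies in a strip of
width $4$.

Such a chart exists. An affine map arranges the first two conditions. Let $K$ be
the compact set of linear forms that are at most $1$ on $\Omega_n$. For
$\alpha\in K$ and $c>0$, the map $z\mapsto z/(c(1-\alpha(z)))$ preserves the
lines through $0$ and replaces $K$ by $c(K-\alpha)$. So we can make $K$ have
diameter $1$, attained at two opposite points. This gives the last condition.

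Write $D_r$ for the disc $|z|\leq r$. If the $i$th leaf through $0$ is the axis
$z_2=0$, the leaves of that foliation meeting a small disc $D_{r_0}$ are
\begin{equation}\label{lines}
z_2=s+\kappa(s)z_1,\qquad \kappa(0)=0,\qquad |\kappa(s)-\kappa(s')|\leq 2|s-s'|,
\end{equation}
because they do not cross in the unit disc. This defines a first integral
$s=s_i(z)$, and $s_i-z_2$ has Lipschitz constant $O(r_0)$ on $D_{r_0}$. Fix an
absolute constant $r_0$ so small that the direction of each foliation varies by
less than $1^\circ$ on $D_{r_0}$ and the pairs $(s_i,s_j)$ are uniformly
bi-Lipschitz there. Put $r=r_0/4$.

\begin{lemma}\label{shrink}
Let the sequence be degenerate and $p_n\to p\in R$. In charts normalized at
$p_n$, the sets $\Phi_n^{-1}(D_r)$ shrink to $p$.
\end{lemma}

\begin{proof}
Otherwise, along a subsequence, these connected sets contain points
$q_n\to q\in R$ with $q\neq p$. Two of $u_1,u_2,u_3$, say $u_i$ and $u_j$,
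separate $p$ from $q$. Choose a disc $O$ on whose closure both lie strictly
between their values at $p$ and $q$. For large $n$ the $i$th and $j$th leaves
through any point of $O$ meet $D_r$, so $\Phi_n(O)\subset D_{r_0}$. Apply Lemma
\ref{compare} with $c=0$ to $s_1,s_2,s_3$ composed with $\Phi_n$. Since
$(s_1,s_2)$ is uniformly bi-Lipschitz, a subsequence of
$(\Phi_n-\mathrm{const})/\lambda_n$ converges to an embedding of $O$. This
contradicts degeneracy.
\end{proof}

For segments $J=[b,c]\subset\sigma=[a,e]$, with the points in the order
$a,b,c,e$, the \emph{Hilbert length} of $J$ in $\sigma$ is
\[
[J:\sigma]=\log\frac{|ac|\,|be|}{|ab|\,|ce|}
=\int_b^c\Bigl(\frac1{s-a}+\frac1{e-s}\Bigr)ds .
\]
It is projectively invariant and decreases when $\sigma$ grows. If affine
functions $\eta,\zeta$ are positive inside $\sigma$, the variation of
$\log(\eta/\zeta)$ on $J$ is at most $[J:\sigma]$, with equality if they vanish
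at opposite ends of $\sigma$. Arcs $J_n\subset\sigma_n$ of leaves of one of the
first three foliations form a \emph{proper pair} if their four ends converge to
four distinct points of $R$.

\begin{lemma}\label{growth}
Let the sequence be degenerate, and let $[J_n:\sigma_n]$ be bounded for a proper
pair. Along a subsequence there are points $p_n\in J_n$, $p_n\to p$, with the
following properties.
\begin{itemize}
\item[(i)] In charts normalized at $p_n$, both ends of $\sigma_n$ tend to
infinity.
\item[(ii)] Suppose that $\sigma_n$ lies on a third leaf and that $u_3$
increases in $x$ and $y$. Let third leaves $L_n$ converge to a leaf
$L\not\ni p$ which meets the verticals and horizontals through the ends of
$\lim\sigma_n$. Let $J_n'$ and $\sigma_n'$ be the smallest arcs of $L_n$
containing the vertical and horizontal projections of $p_n$ and of $\sigma_n$,
respectively. Then $[J_n':\sigma_n']\to 0$.
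\end{itemize}
\end{lemma}

\begin{proof}
(i) Choose a normalized chart at each point of each $J_n$. Suppose that in all
of them the nearer end of $\sigma_n$ is within a fixed distance $\rho$ of $0$.
Then a subarc starting at $0$ with Hilbert length at most $r/(\rho+r)$ lies in
$D_r$. The arc $J_n$ consists of a bounded number of such subarcs, so by Lemma
\ref{shrink} its diameter in $R$ tends to zero. This is impossible for a proper
pair.

(ii) Place $\sigma_n$ on a fixed axis. Since $\Omega_n$ lies in a strip of width
$4$, (i) shows that the vertical and horizontal leaves through $p_n$ have
bounded images. Their upper and right halves lie on one side of the axis, and
their lower and left halves on the other. Let $L$ pass above $p$; the other case
is symmetric. The ends of $J_n'$ are bounded and, by Lemma \ref{shrink}, lie
outside $D_r$. The line of $L_n$ misses $\sigma_n$, so its limit positions are
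parallel to the axis and lie strictly on the first side.

One end of $\sigma_n'$ lies on the horizontal leaf through the lower end of
$\sigma_n$. That leaf crosses the lower half-leaf of $p_n$ at a bounded point
outside $D_r$. By (i) its limit positions are parallel to the axis and lie
strictly on the second side. Hence this end of $\sigma_n'$ tends to infinity.
The same holds for the other end, and (ii) follows.
\end{proof}

\subsection{Degenerate Sequences}

We call a $3$-web \emph{folded at $P$} if, up to the order of its foliations,
its germ at $P$ is homeomorphic to the germ at $0$ of a web
\begin{equation}\label{fold}
x,\qquad y,\qquad F=G(\max(x,y))+H(\min(x,y)),
\end{equation}
where $G$ and $H$ are continuous and strictly increasing. The diagonal is the
\emph{fold}. If $G-H$ is constant, this web is parallelizable.

\begin{proposition}\label{degen}
If the sequence is degenerate, the web $(u_1,u_2,u_3)$ is folded at every
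$P\in R$. Moreover, the form $(\ref{fold})$, a subsequence and numbers
$\lambda_n\to\infty$ can be chosen so that the following holds near $P$.
\begin{itemize}
\item[(M)] For each side of the fold there are linearly independent affine
functions $l_1,l_2,l_3$ on $\Omega_n$, eventually positive on each compact
subset of that side, such that the functions $\lambda_n^{-1}\log(l_i/l_j)$,
$i<j$, converge there locally uniformly, up to order and sign, to
$G(\max(x,y))$, $H(\min(x,y))$ and $F$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose the signs of the $u_i$ and numbers $t_i$ so that
$T=\{u_i\geq t_i,\ i\leq 3\}$ is a small triangle with $P$ in its interior. The
corresponding triangle $T_n$ of $W_n$ is mapped onto a rectilinear triangle
$\{l_1,l_2,l_3\geq 0\}$. We often omit the index $n$.

\smallskip
\emph{Case 1: $[J_n:\sigma_n]\to\infty$ for every proper pair in which
$\sigma_n$ is a side of $T_n$.} An $i$th leaf through the interior of $T_n$
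crosses the sides $j$ and $k$. So it has an equation
\[
l_i=m_{ij}l_j+m_{ik}l_k,
\]
where $m_{ij},m_{ik}$ are positive increasing functions of $u_i^n$. The $i$th
and $j$th leaves through an interior point cut side $k$ where $l_i/l_j$ equals
$m_{ij}$ and $1/m_{ji}$. The arc between these points has Hilbert length
$-\log(m_{ij}m_{ji})$. Hence $m_{ij}m_{ji}\to 0$ locally uniformly inside $T$.

Put $\pi_{ij}=m_{ij}l_j/l_i$. Then $\pi_{ij}+\pi_{ik}=1$ and
$\pi_{ij}\pi_{ji}=m_{ij}m_{ji}$, so
\[
\pi_{12}(1-\pi_{23}),\quad \pi_{23}(1-\pi_{31}),\quad \pi_{31}(1-\pi_{12})
\ \longrightarrow\ 0 .
\]
The only possible limits of $(\pi_{12},\pi_{23},\pi_{31})$ are $(0,0,0)$ and
$(1,1,1)$. By connectedness, after passing to a subsequence and possibly
interchanging $2$ and $3$, it tends to $(1,1,1)$ uniformly on a disc about $P$.
Thus $\log m_{12}$, $\log m_{23}$, $\log m_{31}$ differ by $o(1)$ from
$\log(l_1/l_2)$, $\log(l_2/l_3)$, $\log(l_3/l_1)$, and their sum tends to zero.
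Their increments on fixed intervals are Hilbert lengths of proper pairs in the
sides, so they tend to infinity. Lemma \ref{compare} gives continuous strictly
monotone functions of $u_1,u_2,u_3$ with zero sum. This is (\ref{fold}) with
$G=H$, and (M) holds after the $l_i$ are multiplied by positive constants.

\smallskip
\emph{Case 2: along a subsequence, such a proper pair has bounded Hilbert
length.} Renumber so that it lies on third leaves and $f=u_3$ increases in $x$
and $y$. Write $f_n=u_3^n$. We take $T$ so small that all projections used below
exist.

\emph{Step 1. There is a closed square $N$ centered at $P$ such that
$[L\cap N:L]\to 0$ uniformly over the third leaves $L$ meeting $N$.} Let $p$ be
given by Lemma \ref{growth}. Near $P$, choose a short arc of a third leaf lying
in the open upper right quadrants of both $p$ and $P$. By Lemma
\ref{growth}(ii), it is the limit of the inner arcs of a proper pair whose
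Hilbert length tends to zero. Apply the lemma to this new pair. It gives a point
$p'$ whose open lower left quadrant contains $P$. By part (ii), any small square
$N$ about $P$ has the required property.

\emph{Step 2. An equation for $f_n$.} Choose $t_-<f(P)<t_+$ so that the leaves
$f=t_\pm$ cross the vertical and the horizontal through $P$ inside $N$. Let
$\eta$ and $\zeta$ be affine functions vanishing on $f_n=t_-$ and $f_n=t_+$,
respectively, and positive between these leaves. Let $Z_n(t)$ be the value of
$\log(\eta/\zeta)$ at the point of the vertical through $P$ where $f_n=t$. It
increases with $t$, and by Step 1
\[
\log(\eta/\zeta)=Z_n(f_n)+o(1)\quad\text{near } P .
\]

The increment of $Z_n$ on any fixed subinterval of $(t_-,t_+)$ tends to
infinity. Indeed, it is the Hilbert length of a vertical proper pair. If it were
bounded along a subsequence, Lemma \ref{growth}(i) would give charts, normalized
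at points converging inside $N$, in which the vertical leaf through $0$ has
length tending to infinity. The same would hold for the third leaf through $0$,
since its part in $N$ contains a diameter of $D_r$ and has Hilbert length
tending to zero. This is impossible in a strip of width $4$.

Take points $o_+$ and $o_-$ on the leaves $f_n=t_\pm$ converging to points of
the open upper right and lower left quadrants of $P$. Let $\xi$ be an affine
function vanishing at $o_\pm$ such that $\xi/\eta$ increases with $x$ along
$f_n=t_+$. The functions $\xi,\eta,\zeta$ are linearly independent. For $(x,y)$
in a small open square $N'$ about $P$, the vertical and horizontal leaves have
equations
\[
\xi=a_1(x)\zeta-b_1(x)\eta,\qquad \xi=b_2(y)\eta-a_2(y)\zeta .
\]
At their intersection,
\begin{equation}\label{meet}
\frac{\eta}{\zeta}=\frac{a_1+a_2}{b_1+b_2},\qquad
\frac{\xi}{\zeta}=\frac{a_1b_2-a_2b_1}{b_1+b_2}.
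\end{equation}
The positions of these leaves on $f_n=t_+$ show that $b_1,b_2$ are positive and
decreasing. They cross $f_n=t_-$ on opposite sides of $o_-$ and move away from
$o_-$ as $x$ and $y$ grow. So $a_1,a_2$ have the same sign, which is positive by
(\ref{meet}), and they increase. With the increasing functions $G_i=\log a_i$
and $H_i=-\log b_i$ we obtain, uniformly on $N'$,
\begin{equation}\label{trop}
Z_n(f_n)=\max\bigl(G_1(x),G_2(y)\bigr)+\min\bigl(H_1(x),H_2(y)\bigr)+O(1).
\end{equation}

\emph{Step 3. The two sides.} Pass to a subsequence such that, at each rational
point of $N'$, each of the inequalities $G_1\geq G_2$ and $H_1\geq H_2$ is
eventually true or eventually false. Let $O_+\subset N'$ be the union of the
open lower right quadrants of the rational points where $G_1\geq G_2$. Let
$O_-\subset N'$ be the union of the open upper left quadrants of the other
rational points. These sets are open, connected and disjoint.

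If $H_1<H_2$ at a rational point of $O_+$, then on a nearby disc the right side
of (\ref{trop}) is $G_1(x)+H_1(x)+O(1)$. This is impossible, since the
increments of the left side along verticals tend to infinity. Hence, for large
$n$, we have $G_1\geq G_2$ and $H_1\geq H_2$ on each compact subset of $O_+$. In
the same way the reverse inequalities hold in $O_-$. Therefore
\begin{equation}\label{sides}
Z_n(f_n)=
\begin{cases}
G_1(x)+H_2(y)+O(1)&\text{in } O_+,\\
G_2(y)+H_1(x)+O(1)&\text{in } O_-.
\end{cases}
\end{equation}
Lemma \ref{compare} applies to each of these sets that is nonempty. In
particular the increments of $G_1$ in $O_+$ tend to infinity, so $a_2/a_1\to 0$
locally uniformly there. As $b_1\leq b_2$, formula (\ref{meet}) gives $\xi>0$
and
\begin{equation}\label{mono}
\log(\xi/\zeta)=G_1+O(1),\qquad \log(\eta/\xi)=H_2+O(1)\quad\text{in } O_+ .
\end{equation}
In $O_-$ the same holds for $-\xi$, $G_2$, $H_1$. If $P\in O_+\cup O_-$, we
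conclude as in Case 1.

\emph{Step 4. The fold.} Let $P\in\Sigma=N'\setminus(O_+\cup O_-)$. The open
lower right quadrant of any point of $\Sigma$ lies in $O_+$, and its open upper
left quadrant lies in $O_-$. So the third leaf through $P$ meets both sets.
Hence the two scales given by Lemma \ref{compare} are comparable, and we may use
one scale $\lambda_n$. Denote the limits by $Z,g_i,h_i$. The function $Z$ is
continuous and strictly increasing near $f(P)$.

Suppose that, near $P$, the set $\Sigma$ contains a vertical segment with
interior points $(x_0,y)$ and $(x_0,y')$, $y<y'$. For small $\varepsilon>0$ and
large $n$ we have $G_1(x_0+\varepsilon)\geq G_2(y')$ and
$H_1(x_0-\varepsilon)\leq H_2(y)$. Then (\ref{sides}) gives
\[
Z(f(x_0+\varepsilon,y))-Z(f(x_0-\varepsilon,y))\geq g_2(y')-g_2(y)>0,
\]
which fails as $\varepsilon\to 0$. Horizontal segments are excluded in the same
way. Now $\Sigma$ meets each vertical and horizontal in a connected set, and it
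separates $O_+$ from $O_-$. So near $P$ it is the graph of an increasing
homeomorphism. Reparametrize $x$ and $y$ to make it the diagonal, with $P=0$.

For large $n$ we have $G_2(s-\varepsilon)\leq G_1(s)\leq G_2(s+\varepsilon)$. As
$g_2$ is continuous, $g_1-g_2$ is constant. So is $h_1-h_2$. By (\ref{sides})
and continuity on the diagonal, $Z\circ f$ has the form (\ref{fold}). Property
(M) follows from (\ref{mono}) after $\xi,\eta,\zeta$ are multiplied by
constants.
\end{proof}

\section{Linearizability of $\boldsymbol{d}$-Webs, $\boldsymbol{d\geq 4}$}

\begin{theorem}\label{four}
For a continuous $d$-web $W$ on $R$, $d\geq 4$, the following conditions are
equivalent:
\begin{itemize}
\item[(a)] $W$ is linearizable;
\item[(b)] all arrangements of $W$ are stretchable;
\item[(c)] all simple arrangements of $W$ are stretchable;
\item[(d)] $W$ is approximable.
\end{itemize}
\end{theorem}

\begin{proof}
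Clearly (a) implies (b) and (b) implies (c). By Propositions \ref{approx} and
\ref{nondeg}, it remains to show that no approximating sequence is degenerate.
Otherwise (M) holds on some disc. Choose four points of a fourth leaf in this
disc, and approximate them by points of a fourth leaf of $W_n$. That leaf has an
equation $c_1l_1+c_2l_2+c_3l_3=0$. At each of the four points, the two largest
of the numbers $|c_il_i|$ have ratio between $1/2$ and $2$. Along a subsequence,
the same pair $i,j$ occurs at two fixed points out of the four. The values of
$\log(l_i/l_j)$ there differ by at most $2\log 2$. By (M), one of $u_1,u_2,u_3$
takes equal values at two points of a fourth leaf of $W$, a contradiction.
\end{proof}

\section{Linearizability of 3-Webs}

\subsection{Folded Webs}

\begin{lemma}\label{foldapprox}
The web $(\ref{fold})$ is approximable.
\end{lemma}

\begin{proof}
Let $\Phi_n(x,y)$ be the intersection of the lines
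\[
\xi=e^{nG(x)}-e^{-nH(x)}\eta,\qquad \xi=e^{-nH(y)}\eta-e^{nG(y)}
\]
in the $(\xi,\eta)$-plane. At this point $\eta=e^{nF_n}$, where
\[
F_n=\frac1n\log\frac{e^{nG(x)}+e^{nG(y)}}{e^{-nH(x)}+e^{-nH(y)}} .
\]
For $\eta>0$ the two equations determine $x$ and $y$, so $\Phi_n$ is injective.
The function $F_n$ is strictly increasing in each variable, $\Phi_n$ linearizes
the web $(x,y,F_n)$, and $|F_n-F|\leq n^{-1}\log 2$.
\end{proof}

\begin{lemma}\label{unfold}
Let a $3$-web $W$ be folded at $P$. If all its arrangements are stretchable, or
if it is of class $C^1$, then $G-H$ is constant near $0$.
\end{lemma}

\begin{proof}
Assume stretchability, and use the coordinates (\ref{fold}). Fix a small
$\varepsilon>0$. For $p=(x_0,y_0)$ define nodes $(a,b)=(x_a,y_b)$,
$0\leq a,b\leq 8$, by
\[
G(x_a)=G(x_0)+a\varepsilon,\qquad H(y_b)=H(y_0)-b\varepsilon .
\]
If $p$ is close enough to $0$, every node other than $p$ has $x_a>y_b$. It then
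lies on the leaf $L_{a-b}$, where $L_c=\{F=G(x_0)+H(y_0)+c\varepsilon\}$. We
shall prove that $p\in L_0$. This means that $F=G(x)+H(y)$ near $0$, as
required.

Straighten the rows, the columns, the leaves $L_c$ and the sides of a rectangle
surrounding the figure. By Lemma \ref{convex}, distinct leaves give distinct
lines, and no new incidences arise at the nodes. Regard the lines as points of
the dual plane. By Chasles' theorem, if the nine lines joining one triple of
points to another are distinct, a cubic in the dual plane containing eight of
them contains the ninth.

For $1\leq a,b\leq 7$ and $(a,b)\neq(1,1)$, consider the hexagon with center
$(a,b)$ and vertices $(a\pm1,b)$, $(a,b\pm1)$, $(a+1,b+1)$, $(a-1,b-1)$. Its two
triples of alternate vertices are joined by three consecutive rows, three
consecutive columns and three consecutive leaves $L_c$. Two hexagons with
adjacent centers involve eleven lines, which by Chasles' theorem impose at most
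nine conditions. So some cubic $C$ contains them. A hexagon whose center is
adjacent to both centers adds just one line, which therefore lies on $C$.
Continuing from triangle to triangle of centers, we find that $C$ contains all
rows, all columns and all $L_c$ with $|c|\leq 7$.

For $k=1,2,3,4$, take the hexagon
\[
(0,0),\ (k,0),\ (2k,k),\ (2k,2k),\ (k,2k),\ (0,k).
\]
Eight of its nine joining lines are rows, columns and $L_{\pm k}$. Hence the
ninth, which joins the images of $p$ and $(2k,2k)$, lies on $C$. If
$p\notin L_0$, it is a fourth line of $C$ through the node $(2k,2k)$, so $C$
contains the whole pencil at that node. But a cubic cannot contain four pencils.

Now assume that $W$ is $C^1$, and use $C^1$ web coordinates, numbered as in
(\ref{fold}). For a strictly monotone $Z$ we have $Z(f)=g(x)+\tilde h(y)$ on one
side of the fold and $Z(f)=h(x)+\tilde g(y)$ on the other, where $g,h$ are $G,H$
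composed with the same change of variable. Let $(x_0,y_0)$ lie on the first
side, with $f(x_0,y_0)=f(P)$. By Lebesgue's theorem $Z$ is differentiable at
$f(x_0,y)$ for some $y$ near $y_0$. Hence $g'(x_0)$ exists, and then
$Z'(f(x_0,y))=g'(x_0)/f_x(x_0,y)$ for all $y$ near $y_0$. Thus $Z\circ f$ is
$C^1$ near $P$. Comparing its $x$-derivatives along the fold gives $g'=h'$.
\end{proof}

\subsection{The Criterion}

A $3$-web that is parallelizable near each point of $R$ is linearizable on $R$.
Indeed, consider the local maps $(X(x),Y(y))$ with $X+Y$ constant on the third
leaves. By Cauchy's functional equation they are unique up to a common factor
and additive constants. So they continue over the simply connected set $R$, and
the resulting functions $X(x)$ and $Y(y)$ are strictly monotone.

Propositions \ref{nondeg} and \ref{degen} show that an approximable $3$-web is
linearizable on $R$ or folded at every point. Together with Proposition
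\ref{approx} and Lemmas \ref{foldapprox} and \ref{unfold}, this proves the
following theorem.

\begin{theorem}\label{three}
Let $W$ be a continuous $3$-web on $R$.
\begin{itemize}
\item[(i)] $W$ is linearizable if and only if all its arrangements are
stretchable.
\item[(ii)] If $W$ is of class $C^1$, conditions {\rm(a)--(d)} of Theorem
$\ref{four}$ are equivalent.
\item[(iii)] $W$ is approximable near a point if and only if it is linearizable
near that point or folded at it. The web $(\ref{fold})$ is linearizable near $0$
if and only if $G-H$ is constant near $0$.
\end{itemize}
\end{theorem}

\section{Smooth Webs and Differential Invariants}

\begin{proposition}\label{smooth}
Every linearization $\Phi$ of a smooth $3$-web is a smooth diffeomorphism onto
its image.
\end{proposition}

\begin{proof}
We work locally. By (\ref{lines}), the image web has Lipschitz direction fields
and first integrals $s_i$ with bi-Lipschitz pairs. Write
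$s_i\circ\Phi=g_i(u_i)$, with $g_i$ monotone. For two points $p,q$ of a third
leaf, the absolute difference quotients of $g_1$ and of $g_2$ are both
comparable to $|\Phi(p)-\Phi(q)|/|p-q|$. So their upper limits at $x$ and at $y$
are uniformly comparable for all $(x,y)$ in a small rectangle. They are finite
somewhere, hence bounded, and $\Phi$ is Lipschitz. The same argument applies to
$\Phi^{-1}$.

Define the two webs by smooth forms $\omega_i$ and Lipschitz forms $\omega_i'$
with $\sum\omega_i=0$ and $\sum\omega_i'=0$. Almost everywhere
$\Phi^*\omega_i'=\rho\,\omega_i$, with one bounded factor $\rho$. The left side
is a sum of terms $a\,db$ with $a,b$ Lipschitz, so its distributional
differential is bounded. Hence $d\rho\wedge\omega_1$ and $d\rho\wedge\omega_2$
are bounded, and $\rho$ is Lipschitz. Thus $D\Phi$ is Lipschitz and invertible.

Since the leaves are straightened, there are bounded functions
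$\alpha,\beta,\gamma,\delta$ such that, almost everywhere,
\begin{gather}
\Phi_{xx}=\gamma\Phi_x,\qquad \Phi_{xy}=\alpha\Phi_x+\beta\Phi_y,\qquad
\Phi_{yy}=\delta\Phi_y,\label{second}\\
\gamma-2\beta+\tau(2\alpha-\delta)=(\tau_x+\tau\tau_y)/\tau,\label{geod}
\end{gather}
where $\tau\neq 0$ is the slope of the third foliation. The derivative of a
bounded function can be multiplied by a Lipschitz function, and the Leibniz rule
holds. So cross differentiation of (\ref{second}) gives, in distributions,
\begin{equation}\label{AG}
\alpha_y=\alpha(\delta-\alpha),\quad \beta_x=\beta(\gamma-\beta),\quad
\gamma_y-\alpha_x=\alpha\beta,\quad \delta_x-\beta_y=\alpha\beta .
\end{equation}
These are the Akivis--Goldberg equations of \cite{AGL}, written in coordinates.

After $\gamma$ is eliminated by (\ref{geod}), they form a semilinear system with
smooth coefficients for $U=(\alpha,\beta,\delta)$. The kernel of its symbol at
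$(\xi,\eta)\neq 0$ is given by
\[
\eta\alpha=\xi\beta=0,\quad \eta\gamma=\xi\alpha,\quad \xi\delta=\eta\beta,\quad
\gamma=2\beta-\tau(2\alpha-\delta).
\]
It is zero in each of the cases $\xi\eta\neq 0$, $\xi=0$, $\eta=0$, so the
system is overdetermined elliptic. If $U\in H^k_{loc}\cap L^\infty$, $k\geq 0$,
the right sides of (\ref{AG}) lie in $H^k_{loc}$, and elliptic regularity gives
$U\in H^{k+1}_{loc}$. Hence $U$ is smooth, and by (\ref{second}) so is $\Phi$.
\end{proof}

Let $f=u_3$, $g=u_4$ and $g_i=u_i$, $i\geq 5$. The main theorem of \cite{AGL}
says that a smooth $d$-web, $d\geq 4$, has smooth local linearizations if and
only if its invariants $I_1(f,g)$, $I_2(f,g)$ and $I(f,g,g_i)$, $5\leq i\leq d$,
vanish. Theorem \ref{four} and Proposition \ref{smooth} now give the following.

\begin{theorem}\label{inv}
For a smooth $d$-web, $d\geq 4$, these $d-2$ invariants vanish identically if
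and only if one, and then each, of conditions {\rm(a)--(d)} of Theorem
$\ref{four}$ holds near every point.
\end{theorem}

\section{Webs of Hypersurfaces}

A continuous $d$-web on a box in $\mathbb{R}^m$ is given by continuous functions
$u_i=x_i$, $i\leq m$, and $u_{m+1},\dots,u_d$, any $m$ of which form an
injective map. We replace lines by hyperplanes in our definitions, and call an
arrangement simple if no $m+1$ of its leaves have a common point.

\begin{theorem}\label{high}
Let $d\geq m+1$. A continuous $d$-web is linearizable near $P$ if and only if
all its arrangements in some box about $P$ are stretchable. If $d\geq m+2$, or
if the web is $C^1$, it suffices that the simple arrangements be stretchable, or
that the web be approximable near $P$. Every linearization of a smooth web is a
diffeomorphism onto its image.
\end{theorem}

\begin{proof}
Let $m\geq 3$ and $P=0$. Lemma \ref{convex} and Proposition \ref{approx} hold
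with the same proofs, with boxes in place of rectangles and $m$-tuples in place
of pairs. So we may start from an approximating sequence. A \emph{section} is a
plane parallel to a coordinate plane $\Pi_{ij}$. It carries a $(d-m+2)$-web. By
Lemma \ref{convex}, $\Phi_n$ maps it into a plane and linearizes the web induced
by $W_n$. Stretchability of all arrangements also passes, locally, to sections.
After taking subsequences, there are two cases.

\emph{Case 1: on every $\Pi_{ij}$ the maps converge, up to projective
transformations, to an embedding.} Normalize $\Phi_n$ projectively so that it
preserves each coordinate axis and sends the points $x_i=\pm\varepsilon$ on it
to $z_i=\pm1$. This fixes four points in general position in each $\Pi_{ij}$, so
the normalized maps converge there to an embedding. For small $t$, the leaf
$x_i=t$ is mapped into a hyperplane
\begin{equation}\label{hyper}
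z_i=s_i(t)+\sum_{j\neq i}\kappa_{ij}(t)z_j ,
\end{equation}
determined by its traces on the coordinate planes. So its coefficients converge
uniformly. In the limit they vanish at $t=0$, $s_i$ is strictly monotone, and
$\kappa_{ij}$ is a Lipschitz function of $s_i$, as in (\ref{lines}). Hence near
$0$ the maps $\Phi_n$ converge to the solution $\Phi$ of the $m$ equations
(\ref{hyper}) with $t=x_i$. For small $z$ the $i$th equation determines $s_i$,
so $\Phi$ is injective and is a linearization.

Any normalized linearization is given by (\ref{hyper}). If the web is smooth,
Proposition \ref{smooth} shows that the coefficients are smooth and
$s_i'(0)\neq 0$. This proves the last assertion of the theorem.

\emph{Case 2: some section is degenerate.} Then $d=m+1$, by the proof of Theorem
\ref{four}. On an arc of a leaf where (M) holds, some ratio $l_i/l_j$ is a
projective coordinate of the form $\exp(\lambda_n(X+o(1)))$, with $X$ strictly
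monotone. So for a proper pair on this arc,
\begin{equation}\label{length}
\lambda_n^{-1}[J_n:\sigma_n]\to\text{the oscillation of $X$ on }\lim J_n .
\end{equation}
In a nondegenerate section, all these Hilbert lengths have finite limits along
one subsequence, by Proposition \ref{nondeg}. Hence a section sharing a line
with a degenerate section is degenerate, and so all sections are. By Proposition
\ref{degen} and Lemma \ref{unfold} they are parallelizable.

Apply Proposition \ref{degen} to the finitely many sections through a point $q$.
By (\ref{length}), their scales $\lambda_n$ may be taken equal. The limit
(\ref{length}) then defines parameters $X_i$ near $q$ on the coordinate lines
through $q$, such that on each of these sections $u_{m+1}$ is a function of
$X_i+X_j$. A parallelization is unique up to an affine map. So the affine class
of $X_i$ is unchanged when $q$ moves in a section containing the $i$th
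direction, and thus it does not depend on $q$.

Take such parameters as new coordinates $x_i$. On each section, $u_{m+1}$ is a
function of $x_i+c_{ij}x_j$, where $c_{ij}$ does not depend on $x_i,x_j$. The
common scale gives $c_{ij}=c_{ik}c_{kj}$ at every point. So $c_{ij}$ does not
depend on any $x_k$ either. The leaves of $u_{m+1}$ are therefore the
hyperplanes $x_1+\sum_{j>1}c_{1j}x_j=\mathrm{const}$.
\end{proof}

In particular, for smooth webs with $d\geq m+2$, the real form of Pirio's
criterion \cite{Pi} also decides local stretchability and approximability.

\section{Examples}

\begin{enumerate}
\item Consider the $4$-web $x$, $y$, $x+y$, $x^2/2+y$ for $x>1$. In the notation
of \cite{AGL}, $a=x$, $\mu=1/(x^2-x)$ and
\[
I_1=-\mu''-\mu\mu'=\frac{-6x^2+8x-3}{(x^2-x)^3}\neq 0 .
\]
By Theorem \ref{inv}, in every rectangle some simple arrangement of these lines
and parabolas is not stretchable.

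\item Bol's $5$-web has no smooth linearization (see \cite{B}, \S 46, or
\cite{AGL}). Hence it is not homeomorphic to any web of straight lines, and it
is not a uniform limit of linearizable webs.

\item The Lipschitz $3$-web $x$, $y$, $2\max(x,y)+\min(x,y)$ is the uniform
limit of the linearizable analytic webs with
\[
F_n=\frac1n\log\frac{e^{2nx}+e^{2ny}}{e^{-nx}+e^{-ny}} .
\]
By Theorem \ref{three}(iii), it is not linearizable near any point of the
diagonal. So the implication from (d) to (a) in Theorem \ref{four} needs
$d\geq 4$, and in Theorem \ref{three}(ii) the class $C^1$ cannot be replaced by
the Lipschitz class.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{A} S. I. Agafonov, \emph{Projective invariants of linear 3-webs and
Gronwall's Conjecture}, arXiv:1708.01996.

\bibitem{AGL} M. A. Akivis, V. V. Goldberg and V. V. Lychagin,
\emph{Linearizability of $d$-webs, $d\geq4$, on two-dimensional manifolds},
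Selecta Math. \textbf{10} (2004), 431--451.

\bibitem{B} W. Blaschke, \emph{Einf\"uhrung in die Geometrie der Waben},
Birkh\"auser, 1955.

\bibitem{BB} W. Blaschke and G. Bol, \emph{Geometrie der Gewebe}, Springer,
1938.

\bibitem{DJ} J.-P. Dufour and P. Jean, \emph{Rigidity of webs and families of
hypersurfaces}, in: Singularities and Dynamical Systems, North-Holland, 1985.

\bibitem{GL} V. V. Goldberg and V. V. Lychagin, \emph{On the Blaschke conjecture
for 3-webs}, J. Geom. Anal. \textbf{16} (2006), 69--115.

\bibitem{GS} H. Graf and R. Sauer, \emph{\"Uber dreifache Geradensysteme in der
Ebene, welche Dreiecksnetze bilden}, Sitzungsber. Bayer. Akad. Wiss. (1924),
119--156.

\bibitem{GT} B. Green and T. Tao, \emph{On sets defining few ordinary lines},
Discrete Comput. Geom. \textbf{50} (2013), 409--468.

\bibitem{GMS} J. Grifone, Z. Muzsnay and J. Saab, \emph{On the linearizability
of 3-webs}, Nonlinear Anal. \textbf{47} (2001), 2643--2654.

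\bibitem{H} A. H\'enaut, \emph{Sur la lin\'earisation des tissus de
$\mathbb{C}^2$}, Topology \textbf{32} (1993), 531--542.

\bibitem{K} E. Kasner, \emph{The characterization of collineations}, Bull. Amer.
Math. Soc. \textbf{9} (1903), 545--546.

\bibitem{KVA} M. A. Kreines, I. A. Vainshtein and N. D. Aizenshtat, \emph{Some
examples of non-nomogramizable functions}, Mat. Sb. \textbf{48(90)} (1959),
377--395.

\bibitem{M} Z. Muzsnay, \emph{On the linearizability of 3-webs: end of
controversy}, arXiv:1712.08806.

\bibitem{Pi} L. Pirio, \emph{Sur la lin\'earisation des tissus},
arXiv:0811.1810.

\bibitem{Pr} W. Prenowitz, \emph{The characterization of plane collineations in
terms of homologous families of lines}, Trans. Amer. Math. Soc. \textbf{38}
(1935), 564--599.

\bibitem{VK} I. A. Vainshtein and M. A. Kreines, \emph{Sequences of functions of
the form $f(X(x)+Y(y))$}, Uspekhi Mat. Nauk \textbf{15} (1960), no.~4, 123--128.

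\end{thebibliography}

\end{document}
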